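\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\SU}{{\mathrm{SU}}}
\newcommand{\ac}{{\mathrm{ac}}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Generic Singular Spectrum for CMV Matrices]{Generic Singular Spectrum for CMV Matrices Without Kotani Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of a theorem of Fang, Damanik, and Guo: over a non-atomic ergodic system, the CMV matrices generated by a generic continuous sampling function have no absolutely continuous spectrum. The proof combines a $2\times 2$ trace computation, Parseval's identity for the Schur function, and a random choice of signs. It uses neither Lyapunov exponents nor Kotani theory. It also gives the version with a coupling constant, and it applies to every probability measure for which the periodic points form a null set.
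\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the spectral type of CMV matrices whose coefficients are read off along the orbits of a homeomorphism. Our general reference for these matrices, and for orthogonal polynomials on the unit circle, is \cite{S1, S2}.

We begin with the operators. By Verblunsky's theorem, sequences $\alpha = (\alpha_n)_{n \ge 0}$ in the open unit disk $\D$ parametrize the probability measures $\mu_\alpha$ on $\partial\D$ with infinite support. The \emph{Verblunsky coefficients} $\alpha_n$ are the recursion coefficients of the orthogonal polynomials of $\mu_\alpha$. For $a \in \D$, put
$$
\rho(a) = (1-|a|^2)^{1/2}, \qquad \Theta(a) = \begin{pmatrix} \bar a & \rho(a) \\ \rho(a) & -a \end{pmatrix}.
$$
Multiplication by $z$ in $L^2(\mu_\alpha)$ is unitarily equivalent to the \emph{CMV matrix}
$$
\mathcal{C}(\alpha) = \big( \Theta(\alpha_0) \oplus \Theta(\alpha_2) \oplus \cdots \big) \big( 1 \oplus \Theta(\alpha_1) \oplus \Theta(\alpha_3) \oplus \cdots \big);
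$$
see \cite[Section~4.2]{S1}. A two-sided sequence $(\alpha_n)_{n \in \Z}$ defines the \emph{extended CMV matrix}
\begin{equation}\label{e.extended}
\mathcal{E} = \Big( \bigoplus_{n \text{ even}} \Theta(\alpha_n) \Big) \Big( \bigoplus_{n \text{ odd}} \Theta(\alpha_n) \Big)
\end{equation}
on $\ell^2(\Z)$. In both formulas, $\Theta(\alpha_n)$ acts on the coordinates $n$ and $n+1$.

Now let $T$ be a homeomorphism of a compact metric space $\Omega$. Given a \emph{sampling function} $f \in C(\Omega,\D)$ and $\omega \in \Omega$, we write $\mathcal{E}_{f,\omega}$ for the extended CMV matrix with coefficients $\alpha_n = f(T^n\omega)$. If $\beta$ is a $T$-ergodic probability measure, the almost sure absolutely continuous spectrum is denoted by $\Sigma_\ac(f)$. Thus $\Sigma_\ac(f) = \emptyset$ means that $\mathcal{E}_{f,\omega}$ has purely singular spectrum for $\beta$-almost every $\omega$. The space $C(\Omega,\D)$ is open in the Banach space $C(\Omega,\C)$, so it is a Baire space. A subset is \emph{residual} if it contains a dense $G_\delta$.

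We give a new proof of the following result of Fang-Damanik-Guo \cite[Theorems~1.3 and~3.7]{FDG}.

\begin{theorem}\label{t.main}
Let $T$ be a homeomorphism of a compact metric space $\Omega$, and let $\beta$ be a $T$-ergodic Borel probability measure without atoms. Then
$$
\{ f \in C(\Omega,\D) : \Sigma_\ac(f) = \emptyset \}
$$
is residual, and so is
$$
\{ f \in C(\Omega,\D) : \Sigma_\ac(\lambda f) = \emptyset \text{ for Lebesgue almost every } \lambda \in (0,1] \}.
$$
\end{theorem}

The earlier proofs follow the scheme that Avila-Damanik \cite{AD05} devised for Schr\"odinger operators. One shows that the Lebesgue measure of the zero set of the Lyapunov exponent is upper semi-continuous in $f$ for the $L^1$ norm. One then approximates $f$ by finitely valued functions and invokes Kotani's theorem on aperiodic finitely valued processes \cite{K89}, \cite[Section~10.11]{S2}. In \cite{FDG}, semi-continuity is proved by conformal mapping. A shorter route to it, through the Herman-Avila-Bochi formula, was suggested in \cite[Remark~4.3]{AD05}. Zhang \cite[Section~2.1]{Z12} had already taken that route to show that, for generic $f$, the Szeg\H{o} cocycle has a positive exponent at almost every spectral parameter. Both versions leave the main difficulty to Kotani's theorem.

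The proof below dispenses with that theorem, and with the Lyapunov exponent altogether. The idea is as follows. Changing a single Verblunsky coefficient moves the Schur function in $L^2$ by a definite amount, no matter how remote the coefficient is, unless the measure is singular. For a sequence perturbed by random signs, Parseval's identity shows that flipping a remote sign hardly moves the Schur function at all. So the perturbed measure is almost surely singular. Finally, any finite number of independent signs can be imitated along most orbits by assigning signs to the cells of a fine partition of $\Omega$.

\begin{remark}
Several ingredients have precedents. The singularity of random perturbations of an arbitrary sequence (Lemma~\ref{l.random}) is a case of a theorem of Breuer-Ryckman-Zinchenko \cite[Theorem~2.8]{BRZ}, who deduce it from their CMV version of Remling's theorem \cite{R11}. Here it is proved directly. The fact that transfer matrices act on boundary values by hyperbolic isometries is also central to those papers and to the work of Breimesser-Pearson \cite{BP} behind them. The Baire argument is in the spirit of \cite{AD05} and of Simon's Wonderland theorem \cite{S95}. Bernoulli perturbations also supply a dense set in the work of Avila-Damanik \cite{AD26} on generic potentials in $\ell^\infty(\Z)$, there by way of a localization theorem.
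\end{remark}

\begin{remark}
The paper \cite{FDG} contains a second, independent genericity result, on zero-measure spectrum over Boshernitzan subshifts. We do not treat it here.
\end{remark}

Section~\ref{s.prelim} lists the textbook facts we use. Section~\ref{s.proof} proves Theorem~\ref{t.main}, as a special case of Theorem~\ref{t.general}. Two routine verifications are written out in the appendix.

\section{Preliminaries}\label{s.prelim}

Let $m$ be normalized Lebesgue measure on $\partial\D$, and let $\|\cdot\|_2$ be the norm of $L^2(m)$. For $\alpha \in \D^{\N_0}$, the \emph{Schur function} $s_\alpha : \D \to \D$ and its Taylor coefficients $c_k(\alpha)$ are defined by
$$
\frac{1 + z s_\alpha(z)}{1 - z s_\alpha(z)} = \int \frac{\zeta+z}{\zeta-z} \, d\mu_\alpha(\zeta), \qquad s_\alpha(z) = \sum_{k \ge 0} c_k(\alpha) z^k.
$$
We need two classical facts; see \cite[Sections~1.3 and~3.1]{S1}. First, by Fatou's theorem, $s_\alpha$ has radial limits $m$-almost everywhere, and the absolutely continuous part of $\mu_\alpha$ has density $(1-|s_\alpha|^2)/|1 - z s_\alpha|^2$. Hence
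\begin{equation}\label{e.criterion}
\mu_\alpha \text{ is singular} \quad \Longleftrightarrow \quad \Delta(\alpha) := \int (1 - |s_\alpha|^2) \, dm = 0.
\end{equation}
Second, with $S$ denoting the left shift, Geronimus' theorem states that
\begin{equation}\label{e.schur}
s_\alpha(z) = \frac{\alpha_0 + z s_{S\alpha}(z)}{1 + \bar\alpha_0 z s_{S\alpha}(z)}.
\end{equation}

Rewriting \eqref{e.schur} as $s_\alpha = \alpha_0 + z s_{S\alpha} (1 - \bar\alpha_0 s_\alpha)$, we see by induction that $c_k(\alpha)$ is a polynomial in $\alpha_0, \dots, \alpha_k$ and their conjugates. Therefore
$$
\Delta_N(\alpha) := 1 - \sum_{k < N} |c_k(\alpha)|^2
$$
is a polynomial in $\alpha_0, \dots, \alpha_{N-1}$ and their conjugates. By Parseval's identity,
\begin{equation}\label{e.parseval}
0 \le \Delta_N(\alpha) \le 1 \qquad \text{and} \qquad \Delta_N(\alpha) \downarrow \Delta(\alpha) \quad \text{as } N \to \infty.
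\end{equation}

The group $\SU(1,1)$ acts on $\overline{\D}$ by
$$
\begin{pmatrix} p & q \\ \bar q & \bar p \end{pmatrix} \cdot w = \frac{pw+q}{\bar q w + \bar p}, \qquad |p|^2 - |q|^2 = 1.
$$
For $a \in \D$, it contains
$$
B_a = \frac{1}{\rho(a)} \begin{pmatrix} 1 & a \\ \bar a & 1 \end{pmatrix}, \qquad \text{with } B_a^{-1} = B_{-a} \text{ and } B_a \cdot 0 = a.
$$
In this notation, \eqref{e.schur} reads $s_\alpha(z) = B_{\alpha_0} \cdot (z s_{S\alpha}(z))$.

The next two statements are standard. They enter only at the very end, and their proofs are recalled in the appendix.

\begin{lemma}\label{l.decouple}
Let $(\alpha_n)_{n \in \Z}$ be a sequence in $\D$. If the measures associated with $(\alpha_0, \alpha_1, \dots)$ and $(-\bar\alpha_{-2}, -\bar\alpha_{-3}, \dots)$ are both singular, then the extended CMV matrix \eqref{e.extended} has purely singular spectrum.
\end{lemma}

\begin{lemma}\label{l.aperiodic}
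If $\beta$ is $T$-ergodic and has no atoms, then the periodic points of $T$ form a $\beta$-null set.
\end{lemma}

\section{Generic Singular Spectrum}\label{s.proof}

We start with the effect of changing one coefficient. The point of the following estimate is that its constant does not depend on $n$.

\begin{lemma}\label{l.onesite}
If $\alpha, \alpha' \in \D^{\N_0}$ differ only at the index $n$, then
$$
|\alpha_n - \alpha_n'| \, \Delta(\alpha) \le 5 \, \| s_\alpha - s_{\alpha'} \|_2.
$$
\end{lemma}

\begin{proof}
Write $a = \alpha_n$, $b = \alpha'_n$, and $d = |a-b| < 2$. Then
\begin{equation}\label{e.trace}
\tr (B_b B_a^{-1}) = \frac{2 - a \bar b - \bar a b}{\rho(a)\rho(b)} = \frac{\rho(a)^2 + \rho(b)^2 + d^2}{\rho(a)\rho(b)} \ge 2 + d^2.
\end{equation}
What follows is the classical observation that an element of $\SU(1,1)$ with such a trace moves every point of $\D$ by a definite hyperbolic distance.

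Fix $z \in \partial\D$ at which $s_{S^{n+1}\alpha} = s_{S^{n+1}\alpha'}$ has a radial limit, and put $w = z s_{S^{n+1}\alpha}(z)$. Since $|z| = 1$, multiplication by $z$ is the action of $R = \operatorname{diag}(z^{1/2}, z^{-1/2}) \in \SU(1,1)$. Iterating \eqref{e.schur} gives
$$
u := s_\alpha(z) = P B_a \cdot w, \qquad v := s_{\alpha'}(z) = P B_b \cdot w,
$$
where $P = B_{\alpha_0} R \cdots B_{\alpha_{n-1}} R \in \SU(1,1)$. We claim that
\begin{equation}\label{e.pointwise}
d \, (1 - |u|^2) \le 5 \, |u - v|.
\end{equation}
This is trivial if $|u| = 1$. If $|u| < 1$, the matrix
$$
\begin{pmatrix} p & q \\ \bar q & \bar p \end{pmatrix} := B_u^{-1} P \, (B_b B_a^{-1}) \, P^{-1} B_u \in \SU(1,1)
$$
sends $0$ to $B_u^{-1} \cdot v$. It is conjugate to $B_b B_a^{-1}$, so \eqref{e.trace} gives $|p| \ge 1 + d^2/2$. Thus
$$
\left| \frac{v-u}{1 - \bar u v} \right|^2 = \frac{|q|^2}{|p|^2} = 1 - \frac{1}{|p|^2} \ge \frac{d^2}{1+d^2} \ge \frac{d^2}{5}.
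$$
As $|1 - \bar u v| \ge 1 - |u| \ge \frac12 (1-|u|^2)$ and $2\sqrt5 < 5$, this proves \eqref{e.pointwise}. Now integrate \eqref{e.pointwise} over $z$ and apply the Cauchy-Schwarz inequality.
\end{proof}

Let $\xi = (\xi_n)_{n \ge 0}$ be a sequence of independent signs, each equal to $\pm 1$ with probability $\frac12$. Expectations are denoted by $\E$.

\begin{lemma}\label{l.random}
If $\varepsilon > 0$ and $|\alpha_n| + \varepsilon < 1$ for all $n \ge 0$, then
$$
\lim_{N \to \infty} \E \, \Delta_N(\alpha + \varepsilon \xi) = \E \, \Delta(\alpha + \varepsilon \xi) = 0.
$$
\end{lemma}

\begin{proof}
The first equality follows from \eqref{e.parseval}. Put $\gamma = \alpha + \varepsilon\xi$, fix $n$, and let $\gamma'$ be obtained from $\gamma$ by reversing the sign $\xi_n$. Since $c_k(\gamma) = c_k(\gamma')$ for $k < n$, Lemma~\ref{l.onesite} and Parseval's identity give
$$
2 \varepsilon \, \Delta(\gamma) \le 5 \big( \tau_n(\gamma) + \tau_n(\gamma') \big), \qquad \text{where } \tau_n := \Big( \sum_{k \ge n} |c_k|^2 \Big)^{1/2}.
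$$
The sequences $\gamma$ and $\gamma'$ have the same distribution, so $\varepsilon \, \E \, \Delta(\gamma) \le 5 \, \E \, \tau_n(\gamma)$. The right-hand side tends to zero as $n \to \infty$, because $\tau_n \le 1$ and $\tau_n \to 0$ pointwise.
\end{proof}

We now bring in the dynamics. Let $\beta$ be any Borel probability measure on $\Omega$ for which the periodic points of $T$ form a null set. To include the coupling constant, let $\nu$ be any Borel probability measure on $(0,1]$. For a Borel function $f : \Omega \to \D$, define
$$
\alpha^f(\omega) = (f(T^n\omega))_{n \ge 0}, \qquad J_N(f) = \iint \Delta_N \big( \lambda \alpha^f(\omega) \big) \, d\beta(\omega) \, d\nu(\lambda).
$$

\begin{lemma}\label{l.dense}
For every $\delta > 0$, the set
$$
U_\delta = \{ f \in C(\Omega,\D) : J_N(f) < \delta \text{ for some } N \ge 1 \}
$$
is open and dense in $C(\Omega,\D)$.
\end{lemma}

\begin{proof}
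Since $\Delta_N$ is a polynomial, $J_N$ is continuous on $C(\Omega,\D)$. So $U_\delta$ is open.

Let $f \in C(\Omega,\D)$ and $0 < \varepsilon < 1 - \|f\|_\infty$. For each $(\omega,\lambda)$, Lemma~\ref{l.random} applies to the sequence $\lambda\alpha^f(\omega)$ and the amplitude $\lambda\varepsilon$. By bounded convergence, there is $N$ such that
\begin{equation}\label{e.chooseN}
\iint \E \, \Delta_N \big( \lambda \alpha^f(\omega) + \lambda\varepsilon\xi \big) \, d\beta(\omega) \, d\nu(\lambda) < \frac{\delta}{2}.
\end{equation}
Let $\Omega_r$ be the set of $\omega$ for which the points $\omega, T\omega, \dots, T^{N-1}\omega$ have mutual distances greater than $r$. As $r \downarrow 0$, these sets increase, and their union contains every non-periodic point. We may therefore fix $r > 0$ with $\beta(\Omega \setminus \Omega_r) < \delta/2$.

Partition $\Omega$ into finitely many Borel sets of diameter at most $r$, and give each cell an independent, uniformly distributed sign. This defines a random function $h : \Omega \to \{\pm1\}$. If $\omega \in \Omega_r$, the points $\omega, \dots, T^{N-1}\omega$ lie in different cells, so $(h(T^n\omega))_{0 \le n<N}$ has the same distribution as $(\xi_n)_{0 \le n<N}$. Since $\Delta_N$ depends only on the first $N$ coefficients and takes values in $[0,1]$, \eqref{e.chooseN} yields
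$$
\E \, J_N(f + \varepsilon h) < \frac{\delta}{2} + \beta(\Omega \setminus \Omega_r) < \delta.
$$
Fix a realization $h$ with $J_N(f + \varepsilon h) < \delta$.

By Lusin's theorem, there are continuous functions $h_k : \Omega \to [-1,1]$ that converge to $h$ almost everywhere with respect to the finite measure $\sum_{n=0}^{N-1} T^n_* \beta$. Bounded convergence gives $J_N(f + \varepsilon h_k) \to J_N(f + \varepsilon h)$. For large $k$, the function $f + \varepsilon h_k$ thus lies in $U_\delta$, and its distance from $f$ is at most $\varepsilon$.
\end{proof}

\begin{theorem}\label{t.general}
Let $T$ be a homeomorphism of a compact metric space $\Omega$. Let $\beta$ be a Borel probability measure on $\Omega$, not necessarily invariant, for which the periodic points form a null set, and let $\nu$ be a Borel probability measure on $(0,1]$. Then for every $f$ in a residual subset of $C(\Omega,\D)$, the matrix $\mathcal{E}_{\lambda f,\omega}$ has purely singular spectrum for $(\beta \times \nu)$-almost every $(\omega,\lambda)$.
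\end{theorem}

\begin{proof}
By Lemma~\ref{l.dense}, the set $\mathcal{R}_T = \bigcap_{j \ge 1} U_{1/j}$ is a dense $G_\delta$. For $f \in \mathcal{R}_T$, \eqref{e.parseval} gives
$$
\iint \Delta \big( \lambda\alpha^f(\omega) \big) \, d\beta(\omega) \, d\nu(\lambda) \le \inf_N J_N(f) = 0.
$$
By \eqref{e.criterion}, the measure associated with $(\lambda f(T^n\omega))_{n \ge 0}$ is then singular for almost every $(\omega,\lambda)$.

The same reasoning applies to $T^{-1}$, which has the same periodic points. The map $f \mapsto f^\sharp := -\overline{f \circ T^{-2}}$ is an isometry of $C(\Omega,\D)$ onto itself, so
$$
\{ f : f \in \mathcal{R}_T \text{ and } f^\sharp \in \mathcal{R}_{T^{-1}} \}
$$
is residual. If $\alpha_n = \lambda f(T^n\omega)$, then $-\bar\alpha_{-n-2} = \lambda f^\sharp(T^{-n}\omega)$. Hence, for $f$ in this residual set, Lemma~\ref{l.decouple} applies to $\mathcal{E}_{\lambda f,\omega}$ for almost every $(\omega,\lambda)$.
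\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By Lemma~\ref{l.aperiodic}, Theorem~\ref{t.general} applies to $\beta$. For the first assertion, let $\nu$ be the point mass at $1$. For the second, let $\nu$ be Lebesgue measure on $(0,1]$ and use Fubini's theorem.
\end{proof}

\appendix

\section{Decoupling and Aperiodicity}

\begin{proof}[Proof of Lemma~\ref{l.decouple}]
Replace the block $\Theta(\alpha_{-1})$ in \eqref{e.extended} by the identity. The resulting unitary operator differs from $\mathcal{E}$ by an operator of rank at most two, and it splits into parts acting on the sites $n \ge 0$ and $n \le -1$. The first part is $\mathcal{C}(\alpha_0,\alpha_1,\dots)$. The reflection $n \mapsto -1-n$ turns the block $\Theta(\alpha_{-k-2})$, $k \ge 0$, into the block $\Theta(-\bar\alpha_{-k-2})$ acting on the coordinates $k$ and $k+1$. It therefore turns the second part into $\mathcal{C}(-\bar\alpha_{-2}, -\bar\alpha_{-3}, \dots)$. By assumption, both parts have purely singular spectrum. So does $\mathcal{E}$, because unitary operators whose difference is trace class have unitarily equivalent absolutely continuous parts \cite{BK}.
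\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.aperiodic}]
Suppose that $F = \{ \omega : T^p\omega = \omega \}$ has positive measure for some $p \ge 1$. This set is closed and invariant, so it has full measure and contains the support of $\beta$. Pick $x$ in the support, and let $V_k$ be the set of points of $F$ within distance $1/k$ of $x$. The sets $\bigcup_{j=0}^{p-1} T^j V_k$ are invariant and have positive measure, hence full measure. They decrease to the finite orbit of $x$ as $k \to \infty$. So $\beta$ has an atom, a contradiction.
\end{proof}

\end{document}
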